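# Emergent O(n) Symmetry at the Superradiance Transition of a Zone-Edge Bose Condensate in Crossed Beam Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose condensate in two crossed beam cavities is known to have an approximate $U(1)$ symmetry if the pump lattice is deep and the angles and phases of the beams are fine tuned. In this letter we show that a larger symmetry can emerge without this tuning. A condensate at the zone edge of a shallow lattice is Bragg resonant with all cavities at once. For any number $n$ of identical cavities, any distinct coplanar axes and any phases, we prove that the untruncated mean-field dynamics becomes $O(n)$ symmetric as the lattice gap closes. The proof gives an error bound, covers all orders in the cavity field, and includes cavity loss, scattering between cavities and weak collisions. For two and three cavities we also obtain the leading anisotropy in closed form. Tuning one parameter then makes the cubic Ginzburg-Landau coefficients exactly isotropic at a finite lattice depth.

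---

A symmetry is called emergent when it holds for the slow degrees of freedom of a system but not for its Hamiltonian. Ultracold atoms in optical cavities are well suited to its study, because the order parameter can be read from the light that leaks out [1]. With one cavity, the superradiant transition breaks a $Z_2$ symmetry [2]. With two crossed cavities, the ETH group found that the light can be shared between them in any proportion, and observed the associated Goldstone and Higgs modes [3,4].

Wu, Chen and Zhai [5] explained this $U(1)$ symmetry as an emergent one. They compared the self and cross cubic coefficients $c_a^{(3)}$ and $c_b^{(3)}$ of the steady-state equation, and found that their ratio tends to one as the pump lattice becomes infinitely deep. They required four conditions: mirror symmetry, $\mathbf k_p=\mathbf k_1+\mathbf k_2$, a locked relative phase, and negligible scattering between the cavities. For beams of equal wavelength this fixes the angles at $60^\circ$.

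At finite depth the symmetry is broken by processes that involve two photons from each cavity [6,7]. Lang, Piazza and Zwerger found that the ratio of the Goldstone mass to the Higgs mass is then set by the inverse drive strength [6]. Rodríguez Chiacchio and Nunnenkamp proposed an $SO(n)$ symmetry for $n$ cavities [8]. However, their model keeps only one excited atomic mode per cavity, and so omits these same processes.

The main point of this letter is that an $O(n)$ symmetry emerges in the untruncated model, for every $n$, under the following conditions:

(i) The condensate is prepared in the lowest Bloch state at the zone edge, with one recoil momentum along the pump.

(ii) The net lattice along the pump has a small depth $4\delta$, in the sense that

$$\epsilon\equiv\frac{\delta}{E_R}+\frac{\delta}{|U_p|}+\frac{|g_a|\bar\rho}{\delta}\ll1. \tag{1}$$

Here $E_R$ is the recoil energy, $U_p$ the light shift of the pump, and $g_a\bar\rho$ the interaction energy.

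(iii) The unit vectors $\mathbf e_0$ of the pump and $\mathbf e_j$ of the cavities are pairwise nonparallel, and $|\mathbf e_0\pm\mathbf e_i\pm\mathbf e_j|\neq1$ for $i\ne j$.

The inequality in (iii) is automatic if all beams are coplanar, as in the ETH setup, or if the pump is perpendicular to all cavities, as in Ref. [8]. There is no condition on the phases. This does not contradict Ref. [5], whose conditions concern a condensate at zero quasimomentum. Below we first prove the symmetry for the dynamics and then for the steady states. We finally show how to make $c_a^{(3)}=c_b^{(3)}$ exactly at finite $\delta$.

Several ingredients are known. Keeping only the waves on a resonant sphere is the basis of dynamical diffraction theory [9]. Condensates that copy the shape of the light field were studied in Ref. [10], and Bragg-degenerate momentum states were used to truncate a crossed-cavity model in Ref. [11]. Our error estimate follows the method of Carles, Dumas and Sparber [12]. To our knowledge, the resulting symmetry has not been pointed out before.

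***Model.*** We set $\hbar=1$, and measure lengths in units of the inverse optical wave number and energies in units of $E_R$. For the beams $l=0,1,\dots,n$ we define

$$\theta_l=\mathbf e_l\cdot\mathbf r+\phi_l,\qquad u_l=\sqrt2\cos\theta_l .$$

The $u_l$ are orthonormal under the spatial average $\langle\cdots\rangle$. The cavities $j=1,\dots,n$ have amplitudes $\alpha_j$ and share the light shift per photon $U$, the decay rate $\kappa>0$ and the effective detuning $\Delta_c<0$. The $N$ atoms see the potential

$$(U_p+U_{\rm aux})\cos^2\theta_0+2\sqrt{UU_p}\sum_j{\rm Re}\,\alpha_j\cos\theta_0\cos\theta_j+U\Big|\sum_j\alpha_j\cos\theta_j\Big|^2, \tag{2}$$

with $U_p+U_{\rm aux}=-4\delta<0$. Here $U_{\rm aux}$ is an auxiliary lattice along the pump that does not interfere with the other beams, as also allowed in Ref. [7].

The model of Ref. [5] is the case $n=2$, $U_{\rm aux}=0$, without the last term of Eq. (2). For that model the second term of Eq. (1) is absent, and $\delta=|U_p|/4$. When the scattering term is kept, the auxiliary lattice is needed to make $\delta/|U_p|$ small.

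We introduce

$$b_j=v_j+iw_j=\frac{\sqrt{UU_p}}{\delta}\alpha_j,\qquad \tau=\frac1{U_p},\qquad \eta=\frac{g_a\bar\rho}{\delta^2},$$

so that $\epsilon=\delta(1+|\tau|+|\eta|)$. Dropping the scattering amounts to setting $\tau=0$. With time in units of $1/\delta$ and $\langle|\psi|^2\rangle=1$, the mean-field equations are

$$i\partial_t\psi=\left[\delta^{-1}K+V_1+\delta\tau V_2+\delta\eta|\psi|^2\right]\psi, \tag{3}$$

$$\partial_tb_j=-z\left[b_j+\Gamma(1-ir)G_j\right]. \tag{4}$$

Here $K=-\nabla^2-1$ and

$$V_1=-2\cos2\theta_0+\sum_jv_ju_0u_j,\qquad V_2=\frac12\Big|\sum_jb_ju_j\Big|^2-\frac12|b|^2,$$

$$G_j=\left\langle|\psi|^2(\partial_{v_j}+i\partial_{w_j})(V_1+\delta\tau V_2)\right\rangle .$$

The constant subtracted in $V_2$ is the dispersive shift, which is contained in $\Delta_c$. The remaining parameters are

$$z=\frac{\kappa-i\Delta_c}{\delta},\qquad r=\frac{\kappa}{\Delta_c},\qquad \Gamma=\frac{NUU_p|\Delta_c|}{2\delta(\Delta_c^2+\kappa^2)} .$$

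These equations keep all atomic momenta. They are not invariant under rotations of the vector $b$.

***Emergent Symmetry from an Intuitive Picture.*** An atom with momentum $-\mathbf e_0$ that absorbs a pump photon comes to rest. If it then emits into cavity $j$, it recoils with momentum $\pm\mathbf e_j$. Its kinetic energy is unchanged, whatever the direction of the cavity. The only cost of this step is the small energy $\delta$ by which the lattice lowers the state $u_0$.

A second scattering event either returns the atom to $u_0$ or takes it off the unit sphere, at a cost of order $E_R$. Only the latter processes depend on the geometry, and they are weaker by a factor $\delta/E_R$. For a condensate at rest there is no such separation, because the first step already costs a recoil energy.

This picture rests on an exact identity. Let $\chi=\sum_{l=0}^nd_lu_l$. Using $u_l^2=1+\cos2\theta_l$, we find

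$$V_1\chi=\Big(-d_0+\sum_jv_jd_j\Big)u_0+d_0\sum_jv_ju_j+R, \tag{5}$$

$$\begin{aligned}R={}&-\sqrt2\,d_0\cos3\theta_0+\sum_j(v_jd_0-2d_j)\,u_j\cos2\theta_0\\&+\sum_jv_jd_j\,u_0\cos2\theta_j+\sum_{i<j}(v_id_j+v_jd_i)\,u_0u_iu_j .\end{aligned} \tag{6}$$

Up to sign, the wave vectors in $R$ are $3\mathbf e_0$, $2\mathbf e_0\pm\mathbf e_j$, $\mathbf e_0\pm2\mathbf e_j$ and $\mathbf e_0\pm\mathbf e_i\pm\mathbf e_j$. On the first, $K=8$. On the next two, $K=4(1\pm\mathbf e_0\cdot\mathbf e_j)$. Condition (iii) therefore says that $K\neq0$ on all of them.

For a perpendicular pump, $|\mathbf e_0\pm\mathbf e_i\pm\mathbf e_j|^2=1+|\mathbf e_i\pm\mathbf e_j|^2>1$. For coplanar beams we represent unit vectors by complex numbers of modulus one and use

$$|x_1+x_2+x_3|^2-1=\frac{(x_1+x_2)(x_2+x_3)(x_3+x_1)}{x_1x_2x_3}. \tag{7}$$

This shows that four coplanar unit vectors can add up to zero only by cancelling in pairs. In both cases, nonparallel axes are thus enough for condition (iii).

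If $R$ and the terms in $\tau$ and $\eta$ are dropped, Eqs. (3) and (4) close on $\chi$. Writing $\beta$ for the cavity field in this reduced model, we obtain

$$\begin{aligned}&i\dot d_0=-d_0+\sum_jd_j\,{\rm Re}\,\beta_j,\qquad i\dot d_j=d_0\,{\rm Re}\,\beta_j,\\&\dot\beta_j=-z\left[\beta_j+\Gamma(1-ir)G_j^0\right],\qquad G^0_j=2\,{\rm Re}(d_0^*d_j).\end{aligned} \tag{8}$$

No angle or phase appears in Eq. (8), and it is invariant under a common $O(n)$ transformation of $(d_1,\dots,d_n)$ and $(\beta_1,\dots,\beta_n)$. It is the mean-field form of the model of Ref. [8], with loss added. The difference is that the atomic transition frequency is now $\delta$ instead of $2E_R$, and this makes the truncation controllable.

***Emergent Symmetry from the Equations of Motion.*** For $f=\sum_{\mathbf p}f_{\mathbf p}e^{i\mathbf p\cdot\mathbf r}$ we use the Wiener norm $\|f\|=\sum_{\mathbf p}|f_{\mathbf p}|$. The sum may run over any countable set, so the beams need not be commensurate. This norm bounds $\sup|f|$, obeys $\|fg\|\le\|f\|\,\|g\|$, and is conserved by $e^{-iKt/\delta}$.

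Our first result is the following. *Assume (iii) and $\epsilon\le1$. Let $(d,\beta)$ solve Eq. (8) with $\sum_l|d_l|^2=1$. Let $(\psi,b)$ solve Eqs. (3) and (4) with $b(0)=\beta(0)$ and $\|\psi(0)-\chi(0)\|\le\epsilon$. Then*

$$\|\psi(t)-\chi(t)\|+|b(t)-\beta(t)|\le C\epsilon\,e^{Ct} \tag{9}$$

*for all $t\geq0$ at which the right-hand side is at most one. The constant $C$ depends only on the beam directions and on upper bounds for $\Gamma$, $|r|$, $1/|r|$ and $|\beta(0)|$.*

In particular, $C$ does not depend on the phases or on $\kappa/\delta$. Two runs whose initial conditions differ by an $O(n)$ transformation emit fields related by that transformation, up to twice the error (9). The cavity field is not assumed to be small on the scale $b\sim1$ at which the atoms saturate.

To prove Eq. (9), we first bound the reduced solution. Below, $C$ may change from line to line. The kernel that solves the cavity equation satisfies

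$$\int_0^\infty|ze^{-zt}|\,dt=\sqrt{1+r^{-2}} . \tag{10}$$

Since $\sum_l|d_l|^2$ is conserved, Eq. (10) gives $|\beta|\le C$, and hence $|\dot d|\le C$ and $|\dot G^0|\le C$. The derivative $\dot\beta$ obeys the cavity equation with source $\dot G^0$, and $|\dot\beta(0)|\le C|z|$. Thus $|\dot\beta|\le C|ze^{-zt}|+C$. For the remainder $R$ of Eq. (6), evaluated on this solution, it follows that

$$\|R\|\le C,\qquad \int_0^t\|\dot R\|\,dt'\le C(1+t).$$

Next let $\xi=\psi-\chi$. Because $K\chi=0$, Eqs. (3), (5) and (8) give

$$i\dot\xi=\delta^{-1}K\xi+R+\left[V_1(b)\psi-V_1(\beta)\chi\right]+\delta\left(\tau V_2+\eta|\psi|^2\right)\psi .$$

We write this as an integral equation with the propagator $e^{-iK(t-t')/\delta}$. The operator $K$ is invertible on the finitely many wave vectors of $R$, so one integration by parts yields

$$\Big\|\int_0^te^{-iK(t-t')/\delta}R\,dt'\Big\|\le C\delta\Big(\|R(0)\|+\|R(t)\|+\int_0^t\|\dot R\|\,dt'\Big)\le C\delta(1+t).$$

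As long as $\|\xi\|+|b-\beta|\le2$, the product rule for the norm bounds the other terms, and

$$\|\xi(t)\|\le C\epsilon(1+t)+C\int_0^t\left(\|\xi\|+|b-\beta|\right)dt' .$$

In the same interval $|G-G^0|\le C(\|\xi\|+\epsilon)$. With $m(t)=\sup_{t'\le t}\|\xi(t')\|$, Eq. (10) then gives $|b-\beta|\le C(m+\epsilon)$. Hence

$$m(t)\le C\epsilon(1+t)+C\int_0^tm\,dt',$$

and Gronwall's inequality gives Eq. (9).

By continuity, the error cannot reach 2 while the right-hand side of Eq. (9) is at most one. The solution exists locally by contraction in the same norm, and the bound extends it over this interval. This completes the proof. It used only that $V_2$ is a quadratic form in $b$ with coefficients of bounded norm, so it also covers cavities with different polarizations and equal couplings to the pump.

***Emergent Symmetry from the Ginzburg-Landau Theory.*** We now construct exact stationary states. We take a coplanar or perpendicular arrangement whose directions generate a discrete lattice. Such arrangements exist for every $n$ and are dense, since in-plane directions with rational sine and cosine will do. Throughout, $b$, $\tau$, $\eta$, $\Gamma$ and $r$ lie in fixed bounded sets.

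Our second result is the following. *For small $\delta$, Eq. (3) at fixed $b$ has a real stationary solution that continues the zone-edge state. Its energy per atom, in units of $\delta$, is analytic in $\delta$, $v$, $w$, $\tau$, $\eta$ and the phases, and*

$$\mathcal E=\mathcal E_0+\delta\,\mathcal E_1+O(\delta^2),\qquad \mathcal E_0=-\tfrac12\Big(1+\sqrt{1+4|v|^2}\Big), \tag{11}$$

$$\mathcal E_1=-\langle RK^{-1}R\rangle+\tau\langle V_2\chi^2\rangle+\tfrac12\eta\langle\chi^4\rangle . \tag{12}$$

*Here $\chi$ and $R$ are evaluated at*

$$d_0=-\sqrt h\,\mathcal E_0,\qquad d_j=-\sqrt h\,v_j,\qquad h=\frac1{\mathcal E_0^2+|v|^2}. \tag{13}$$

The leading term is $O(n)$ invariant at every order in the cavity field.

To prove this, note that Eq. (3) preserves the set $\mathcal L$ of wave vectors $\sum_lm_l\mathbf e_l$ with integers $m_l$ of odd sum. We work with real functions of finite Wiener norm whose wave vectors lie in $\mathcal L$. Let $P$ project on $|\mathbf p|=1$, and let $Q=1-P$. Since $\mathcal L$ is discrete, $P$ has finite rank and $K^{-1}Q$ is bounded.

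The potential $V_1$ connects no unit vectors of $\mathcal L$ other than the $\pm\mathbf e_l$. For coplanar beams this follows from Eq. (7). For a perpendicular pump it follows because every unit vector of $\mathcal L$ is either $\pm\mathbf e_0$ or normal to it. The action of $PV_1P$ on the $u_l$ is given by Eq. (5). The same product formulas give $PV_1\sin\theta_0=\sin\theta_0$ and $PV_1\sin\theta_j=0$.

It follows that $\mathcal E_0\le-1$ is a simple eigenvalue of $PV_1P$, with the eigenvector (13). All other eigenvalues are nonnegative.

With $\mathcal N=(V_1+\delta\tau V_2+\delta\eta\psi^2-\mu)\psi$, the stationary equation is equivalent to

$$Q\psi+\delta K^{-1}Q\mathcal N=0,\qquad P\mathcal N=0,\qquad\langle\psi^2\rangle=1 .$$

At $\delta=0$ this is solved by $\psi=\chi$ and $\mu=\mathcal E_0$. The linearization there is invertible because the eigenvalue is simple. The analytic implicit function theorem therefore gives a locally unique solution, uniformly on bounded parameter sets. It has the form

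$$\psi=\chi+\delta(\chi'-K^{-1}R)+O(\delta^2),$$

with $P\chi'=\chi'$ and $\langle\chi\chi'\rangle=0$. We insert this into

$$\mathcal E=\left\langle\delta^{-1}\psi K\psi+(V_1+\delta\tau V_2)\psi^2+\tfrac12\delta\eta\psi^4\right\rangle .$$

The kinetic term contributes $\delta\langle RK^{-1}R\rangle$. The $V_1$ term contributes $\mathcal E_0-2\delta\langle RK^{-1}R\rangle$, since $\langle\chi'V_1\chi\rangle=\mathcal E_0\langle\chi'\chi\rangle=0$. This proves Eqs. (11) and (12).

By the Hellmann-Feynman theorem, $G=(\partial_v+i\partial_w)\mathcal E$. The steady states of Eq. (4) therefore obey

$$w+rv=-\Gamma(1+r^2)\,\partial_w\mathcal E,\qquad v+\Gamma F=0,\qquad F\equiv(\partial_v+r\partial_w)\mathcal E . \tag{14}$$

Since $\partial_w\mathcal E=O(\delta)$, the first equation has a unique analytic solution $w=-rv+O(\delta)$. From now on $F$ is regarded as a function of $v$ alone.

To go beyond leading order, we consider two symmetric families, with arbitrary phases.

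(A) Two cavities are coplanar with the pump, one on each side of it at an angle $0<\vartheta<90^\circ$, with $\cos\vartheta$ rational. The ETH setup has $\vartheta=60^\circ$.

(B) The pump is perpendicular to the cavities, so $\vartheta=90^\circ$. Either two cavities cross at any angle $\Theta$, or three cross at $\Theta=60^\circ$ as in Ref. [8]. For three cavities we orient the axes so that $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$. The polarizations cannot all be parallel in this family, and we set $\tau=0$.

In both families, reflection in the plane $\theta_i=\theta_j$ exchanges cavities $i$ and $j$ and leaves the other beams fixed. So $\mathcal E$ is symmetric under permutations of the cavities.

Momentum conservation restricts it further. A term of degree $q_j$ in $(v_j,w_j)$ requires a relation $\sum_lm_l\mathbf e_l=0$ with $\sum_lm_l$ even, $|m_j|\le q_j$ and $m_j\equiv q_j \pmod 2$. In (B) this forces every $m_j$ to be even. In (A) it forces $m_1=m_2$ with $m_1\cos\vartheta$ an integer, which excludes $|m_1|=1$. Terms odd in one cavity field thus have degree at least six, and

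$$F_j=c^{(1)}v_j+c_a^{(3)}v_j^3+c_b^{(3)}v_j\sum_{i\ne j}v_i^2+O(|v|^5). \tag{15}$$

For $\tau=0$ these are the coefficients of Ref. [5], up to normalization.

Our third result is the following. *In families (A) and (B),*

$$\frac{c_b^{(3)}}{c_a^{(3)}}=1-\delta\left[A-\tfrac34(\tau+\eta)\right]+O(\delta^2), \tag{16}$$

*where, with $\Phi=\phi_0-\phi_1-\phi_2$,*

$$A=\begin{cases}-\dfrac1{8\sin^2\vartheta}, & \text{(A)},\ \vartheta\neq60^\circ,\\[2mm] -\dfrac16-\dfrac38\cos2\Phi, & \text{(A)},\ \vartheta=60^\circ,\\[2mm] \dfrac1{\sin^2\Theta}-\dfrac18, & \text{(B)}.\end{cases} \tag{17}$$

*Suppose that the bracket in Eq. (16) has a simple zero as a function of $\tau$, $\eta$ or $\Phi$. Then for every sufficiently small $\delta>0$ there is a value of that parameter, within $O(\delta)$ of the zero, at which $c_a^{(3)}=c_b^{(3)}$ holds exactly at the transition.*

We begin with the first term of Eq. (12). If the wave vectors in $R$ are nonzero and distinct up to sign, Eq. (6) gives

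$$\langle RK^{-1}R\rangle=\frac{d_0^2}8+\sum_j\frac{(v_jd_0-2d_j)^2+v_j^2d_j^2}{8\sin^2\vartheta}+\frac S4\sum_{i<j}(v_id_j+v_jd_i)^2, \tag{18}$$

$$S=\sum_{\pm,\pm}\frac1{|\mathbf e_0\pm\mathbf e_1\pm\mathbf e_2|^2-1}.$$

In (B) the wave vectors are distinct, and $S=2/|\mathbf e_1+\mathbf e_2|^2+2/|\mathbf e_1-\mathbf e_2|^2=2/\sin^2\Theta$.

In (A) we write $\mathbf e_0=(0,1)$ and $\mathbf e_{1,2}=(\pm s,c)$, with $s=\sin\vartheta$ and $c=\cos\vartheta$. Up to sign, the wave vectors are

$$(0,3),\quad(\pm s,2\pm c),\quad(\pm2s,1\pm2c),\quad(0,1\pm2c),\quad(\pm2s,1).$$

They are nonzero and distinct unless $c=1/2$, and

$$S=\frac1{4c(c+1)}+\frac1{4c(c-1)}+\frac{2}{4s^2}=0 .$$

At $c=1/2$ there are two corrections to Eq. (18). First, $\cos(\theta_0-2\theta_1)$ and $\cos(\theta_0-2\theta_2)$ share a wave vector with $K=2$. Their interference adds $\frac14hv_1^2v_2^2\cos2\Phi$. Second, $\cos(\theta_0-\theta_1-\theta_2)=\cos\Phi$ is a constant with $K=-1$, and its mean square is $\cos^2\Phi$ rather than $1/2$. This adds $-hv_1^2v_2^2\cos2\Phi$. Together they replace $S=0$ by $S=-\frac34\cos2\Phi$.

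We now insert Eq. (13) and use $2\sum_{i<j}v_i^2v_j^2=|v|^4-\sum_jv_j^4$. Apart from a function of $|v|^2$, we get

$$-\langle RK^{-1}R\rangle=Ah\sum_jv_j^4,\qquad A=\frac S2-\frac1{8\sin^2\vartheta},$$

which gives Eq. (17).

For the other two terms of Eq. (12), note that four beam vectors add up to zero only in pairs, and that $\langle u_l^4\rangle=3/2$. Hence, for any complex $y_l$,

$$\Big\langle\chi^2\Big|\sum_ly_lu_l\Big|^2\Big\rangle=\sum_l|y_l|^2+2\Big|\sum_ly_ld_l\Big|^2-\frac32\sum_l|y_l|^2d_l^2 .$$

Taking $y=(0,b)$ and then $y=d$, we arrive at

$$\mathcal E_1=I+h\sum_j\left[\left(A-\tfrac34\eta h\right)v_j^4-\tfrac34\tau\,(v_j^2+w_j^2)\,v_j^2\right],$$

where $I$ depends only on $|v|^2$ and $v\cdot w$.

At $w=-rv$, the operator $\partial_{v_j}+r\partial_{w_j}$ turns $(v_j^2+w_j^2)v_j^2$ into $4v_j^3$, so the cavity loss drops out of this term. Derivatives of $I$ and $h$ point along $v$. Therefore

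$$F_j=f\,v_j+4\delta h\left[A-\tfrac34(\tau+\eta h)\right]v_j^3+O(\delta^2), \tag{19}$$

where $f=-2/\sqrt{1+4|v|^2}+O(\delta)$ is the same for all $j$, and depends only on $|v|^2$ up to $O(\delta|v|^4)$. Since $h=1$ at $v=0$, comparison with Eq. (15) gives

$$c^{(1)}=-2+O(\delta),\qquad c_a^{(3)}=4+O(\delta),$$

$$c_a^{(3)}-c_b^{(3)}=4\delta\left[A-\tfrac34(\tau+\eta)\right]+O(\delta^2).$$

This proves Eq. (16).

Finally, the condition $1+\Gamma c^{(1)}=0$ defines an analytic threshold $\Gamma_c=\frac12+O(\delta)$. At this threshold, $(c_a^{(3)}-c_b^{(3)})/\delta$ is analytic, and at $\delta=0$ it equals four times the bracket in Eq. (16). The implicit function theorem continues any simple zero to $\delta>0$, which completes the proof.

Restoring units, we obtain the following tuning conditions, to leading order in $\delta$:

- For an ideal gas in (A) with $\vartheta\neq60^\circ$, the pump strength is $U_p=-6E_R\sin^2\vartheta$.
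- For an ideal gas in the ETH geometry, the phase obeys $\cos2\Phi=-\frac49-2E_R/U_p$. In the model of Ref. [5] this is $\cos2\Phi=-\frac49$.
- For three cavities in (B), $O(3)$ isotropy occurs at $g_a\bar\rho=\frac{29}{18}\,\delta^2/E_R$.

In the first two cases, Eq. (19) shows that the same tuning cancels the angular part of $F$ at order $\delta$ for all photon numbers in the range considered.

***Phase Diagram.*** For every arrangement covered by Eq. (11), $F$ vanishes at $v=0$, so

$$F=-\frac{2v}{\sqrt{1+4|v|^2}}+O(\delta|v|).$$

By Eq. (14), all superradiant steady states on this branch satisfy

$$|v|^2=\Gamma^2-\tfrac14+O(\delta). \tag{20}$$

As $\delta\to0$ the solutions of Eq. (14) form the sphere $S^{n-1}$, whose radius does not depend on the geometry. The transition occurs at $NUU_p|\Delta_c|/(\Delta_c^2+\kappa^2)\simeq\delta$.

In families (A) and (B) we can say more. There

$$\frac{v\cdot(v+\Gamma F)}{|v|^2}=1+\Gamma c^{(1)}+\Gamma\left[2-\frac2{\sqrt{1+4|v|^2}}+O(\delta|v|^2)\right].$$

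For small $\delta$ the bracket is positive and of order $|v|^2$. Superradiant solutions therefore require $\Gamma>\Gamma_c$, and they have $|v|^2$ of order $\Gamma-\Gamma_c$. They do exist, because $F$ is parallel to $v$ along $v\propto(1,\dots,1)$. The transition on this branch is thus continuous for all beam phases. For the condensate of Ref. [5], in contrast, it can become first order when the phase is detuned.

At the tuned points, $c_a^{(3)}-c_b^{(3)}=O(\Gamma-\Gamma_c)$. The angular stiffness of Eq. (14) is then $O[(\Gamma-\Gamma_c)^2]$, while the radial stiffness is linear in $\Gamma-\Gamma_c$. Their ratio vanishes at the transition with $\delta$ held fixed. The symmetry therefore becomes exact on approaching the critical point, without any limit in the lattice depth.

As an example, take $N=3\times10^4$ and $|U|=4\times10^{-4}E_R$ as in Ref. [5], with $\cos\vartheta=3/5$ and $\delta=0.1E_R$. The leading-order formulas give a tuned pump strength $U_p\simeq-3.8E_R$, a net lattice depth of $0.4E_R$, and a threshold at $|\Delta_c|\simeq460E_R$ for $\kappa\ll|\Delta_c|$.

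***Outlook.*** We have shown that Bragg resonance at the zone edge gives an emergent $O(n)$ symmetry for any number of crossed beam cavities, with no tuning of coplanar angles or of phases. It holds for the dissipative dynamics and to all orders in the cavity field. For two and three cavities, the cubic anisotropy can be removed exactly at finite lattice depth.

The scheme has its own costs. Our results are at mean-field level for a uniform gas, and they require $g_a\bar\rho\ll\delta$, which is more restrictive than in Ref. [5]. The zone-edge condensate can be prepared by half a Bloch oscillation [13], but it is an excited state and collisions can destabilize it [14]. Equation (9) controls such effects only for times of order $\delta^{-1}\ln(1/\epsilon)$, and we make no claim about stability at later times.

Two cavities in family (B) are the most favorable case in this respect. There the shortest vectors of $\mathcal L$ are the $\pm\mathbf e_l$, so the state we constructed for an ideal gas is the lowest one in its conserved momentum sector. It would be interesting to study the long-time dynamics for $n\ge3$, where the order parameter moves on a sphere and the cavity output gives access to the breaking of a non-Abelian symmetry.
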